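\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}
\title{The maximum of the covolume product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fox asked whether the covolume product of the invariant convex bodies in a divisible cone is always maximized by a body with one orbit of vertices. We show that the answer is yes in dimension two and no in every higher dimension. We also determine the maximum, for all divisible cones, up to a factor depending only on the dimension.
\end{abstract}

Let $C$ be an open convex cone in $\R^N$ that contains no line. Let $\Gamma$ be a discrete group of linear maps of determinant $\pm1$ that \emph{divides} $C$, that is, acts freely, properly and cocompactly on the rays of $C$. Call the quotient manifold $M$. A \emph{$\Gamma$-convex body} is a set $L=\{x\in C:\psi(x)\ge1\}$, where $\psi$, the \emph{cogauge} of $L$, is positive, concave, $\Gamma$-invariant and homogeneous of degree one. Its polar body in the open dual cone $C^*$ is
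$L^\circ=\{\zeta\in C^*:\zeta\ge 1\text{ on }L\}$, and its \emph{covolume product} is
$$\cP(L)=|(C\setminus L)/\Gamma|\;|(C^*\setminus L^\circ)/\Gamma|.$$

This analogue of Mahler's volume product was introduced by Fox [F2]. He proved that it is minimal exactly for the bodies bounded by affine spheres, which corresponds to the Blaschke--Santal\'o inequality. The counterpart of Mahler's problem is therefore to find the maximum $\fM(M)$. Fox showed that the maximum is attained, and he asked:

\medskip
\emph{Is there always a maximizer whose vertices form a single $\Gamma$-orbit?}
\medskip

\noindent
By polarity one may equally ask for a single orbit of facets. The question was open even for $N=2$. There $\Gamma$ is generated by a map with eigenvalues $e^{\pm s}$, and the bounds in [F2] read
$$\sinh^2(s/2)\le \fM(M)\le (s/2)^2\cosh^2(s/2).$$

Part I contains estimates for $\cP$. We find $\fM(M)$ up to the factor $N^N$ in terms of a natural metric on $M$ (Theorem \ref{order}). For $N=2$ we find it exactly, and the maximizers are precisely the polygons with one orbit of vertices (Theorem \ref{plane}).

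Part II gives a negative answer for every $N\ge3$. The answer is negative already for the positive orthant when $N\ge4$ (Theorem \ref{orthant}). For groups with non-abelian free quotients much more is true (Theorem \ref{main}). For instance, in each Lorentz cone of dimension $N\geq 3$ there are groups for which $M$ has arbitrarily large volume and the number of orbits needed by a maximizer is at least proportional to that volume.

We do not identify the maximizers for $N\ge3$. Nor do we decide the question for each individual cone; the orthant in $\R^3$ is one that is not covered.

\bigskip
We write $|\cdot|$ for volume, and $y\preceq x$ if $x-y\in\overline C$. The cogauge of $L^\circ$ is $\psi^*(\zeta)=\inf_{x\in C}\zeta(x)/\psi(x)$, and $\psi^{**}=\psi$. We say that $L$ has \emph{at most $j$ orbits of vertices} if it is the closure of $\operatorname{conv}(\Gamma S)+C$ for a set $S\subset C$ of at most $j$ points. It has \emph{at most $j$ orbits of facets} if $L^\circ$ has at most $j$ orbits of vertices. The supremum of $\cP$ over the bodies with either property is denoted by $\fM_j(M)$.

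\section*{I. ESTIMATES FOR THE COVOLUME PRODUCT}

We begin with some known facts. By a theorem of Cheng and Yau [C-Y], there is a unique smooth convex function $F$ on $C$ that tends to infinity at $\partial C$ and satisfies $\det D^2F=e^{2F}$. It is $\Gamma$-invariant, and $F(tx)=F(x)-N\log t$. Hildebrand [H] and Fox [F1] proved that $F$ is a self-concordant barrier with parameter $N$. We need only the following properties of such barriers ([N-N], Chapter 2). The map
$$x\longmapsto x^*=-DF(x)/N$$
is a diffeomorphism of $C$ onto $C^*$. Moreover, with $\|w\|_x^2=D^2F(x)(w,w)$,
\begin{equation}\label{barrier}
w\preceq x\ \text{ if }\|w\|_x\le1,\qquad \|y\|_x\le N x^*(y)\ \text{ if }y\in C.
\end{equation}

We identify $M$ with $\Sigma/\Gamma$, where $\Sigma=\{F=0\}$ is the affine sphere. Write Lebesgue measure at $ry$, $y\in\Sigma$, as $r^{N-1}dr\,d\sigma(y)$, and put $\mu=N^{-1-N/2}\sigma$. For $x,y\in\Sigma$ let
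$$d(x,y)=\log\min\{t: y\preceq tx\}.$$
This is the one-sided form of Thompson's metric. It is continuous and $\Gamma$-invariant and it satisfies the triangle inequality, but it need not be symmetric. For the Lorentz cone it is the hyperbolic distance. On $M$ we use $\min_{\gamma\in\Gamma}d(x,\gamma y)$, which we also denote by $d$.

\begin{proposition}\label{basic}
Let $\psi$ be the cogauge of $L$, and let $x,y,z\in\Sigma$. Then

(i) $\displaystyle \cP(L)=\int_M\psi(y)^{-N}d\mu(y)\int_M\psi^*(y^*)^{-N}d\mu(y)$.

(ii) $1\le x^*(y)\le e^{d(x,y)}\le Nx^*(y)$.

(iii) $d(x,z)=d(x,y)+d(y,z)$ if $y$ is a positive combination of $x$ and $z$.

(iv) $\psi(y)\le e^{d(x,y)}\psi(x)$ and $\psi(x)\le\psi^*(x^*)^{-1}\le N\psi(x)$.
\end{proposition}

\noindent{\bf Proof}

(i) In polar coordinates, $|(C\setminus L)/\Gamma|=N^{-1}\int_M\psi^{-N}d\sigma$. The map $x\mapsto x^*$ is homogeneous of degree $-1$, and its Jacobian at $ry$ has absolute value $N^{-N}r^{-2N}$. Hence
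$$|(C^*\setminus L^\circ)/\Gamma|=N^{-N}\int_M\int_{\psi^*(y^*)}^\infty r^{-N-1}dr\,d\sigma(y)=N^{-N-1}\int_M\psi^*(y^*)^{-N}d\sigma(y).$$

(ii) Homogeneity gives $x^*(x)=1$, and convexity gives $DF(x)(y-x)\le0$. This is the first inequality. The second follows by applying $x^*$ to $y\preceq e^{d(x,y)}x$. The third follows from (\ref{barrier}) with $w=y/(Nx^*(y))$.

(iii) Let $y=ax+bz$ and $m=e^{d(x,z)}$. The definition gives $e^{d(x,y)}=a+bm$ and $e^{d(y,z)}=m/(a+bm)$.

(iv) A positive concave homogeneous function is increasing for $\preceq$, which gives the first inequality. Together with (ii) it yields $x^*(y)/\psi(y)\ge1/(N\psi(x))$ for all $y\in\Sigma$. For $y=x$ this quotient equals $1/\psi(x)$. \qed

\medskip
Call $f:M\to\R$ \emph{Lipschitz} if $f(y)-f(x)\le d(x,y)$ for all $x,y$. Put
$$E(f)=\int_Me^{Nf}d\mu\int_Me^{-Nf}d\mu,\qquad E(M)=\sup\{E(f): f\text{ Lipschitz}\}.$$
This is a two-sided version of the Laplace functional familiar from concentration of measure.

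\begin{theorem}\label{order}
For every cone $C$ in $\R^N$ and every group $\Gamma$ dividing it,
$$N^{-N}E(M)\le\fM(M)\le N^NE(M).$$
\end{theorem}

\noindent{\bf Proof}

By Proposition \ref{basic} (i) and (iv), $\log\psi$ is Lipschitz and
\begin{equation}\label{twosided}
E(\log\psi)\le\cP(L)\le N^NE(\log\psi).
\end{equation}
This gives the upper bound. Conversely, lift a Lipschitz function $f$ to $\Sigma$ and put $\psi=\inf_{x\in\Sigma}e^{f(x)}x^*$. This function is concave, homogeneous and invariant. By Proposition \ref{basic} (ii), $e^f/N\le\psi\le e^f$ on $\Sigma$. So $\psi$ is the cogauge of a body $L$, and (\ref{twosided}) gives $\cP(L)\ge N^{-N}E(f)$. \qed

\medskip
Bodies with few orbits are controlled by the distance functions alone. Put
$$\Theta(M)=\max_{x\in M}\int_M\big(e^{Nd(x,y)}+e^{Nd(y,x)}\big)\,d\mu(y).$$

\begin{proposition}\label{few}
For every divisible cone $C$ there is a constant $A_C$ such that, for every $\Gamma$ dividing $C$ and every $j\geq 1$,
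$$\fM_j(M)\le A_C\,j\,\Theta(M).$$
\end{proposition}

\noindent{\bf Proof}

Consider the integrals $\int_\Sigma x^*(y)^{-N}d\mu(y)$ and $\int_\Sigma y^*(x)^{-N}d\mu(y)$. Up to constant factors they are the volumes of the bounded sets $\{y\in C:x^*(y)<1\}$ and $\{\zeta\in C^*:\zeta(x)<1\}$. They are continuous invariant functions of $x\in\Sigma$. Hence both are bounded by a number $B$ depending only on $C$.

Suppose that $L$ has at most $j$ orbits of facets. Then
$$\psi=\inf\{t_i(\gamma x_i)^*: i\le j,\ \gamma\in\Gamma\},\qquad x_i\in\Sigma,\quad 0<t_1\le\dots\le t_j.$$
We bound $\psi^{-N}$ by the sum over $i$ and $\gamma$ and get $\int_M\psi^{-N}d\mu\le jBt_1^{-N}$. By Proposition \ref{basic} (iv),
$$\psi^*(y^*)^{-1}\le N\psi(y)\le Nt_1e^{d(x_1,y)}.$$
Therefore $\cP(L)\le N^NB\,j\,\Theta(M)$.

Now suppose that $L$ is generated by the orbits of the points $t_ix_i$, with $t_i$ and $x_i$ as before. Then $\psi^*(y^*)=\inf_{i,\gamma}t_i\,y^*(\gamma x_i)$, so $\int_M\psi^*(y^*)^{-N}d\mu\le jBt_1^{-N}$. Since $t_1x_1\in L$, we also have $\psi(y)^{-1}\le t_1e^{d(y,x_1)}$. Therefore $\cP(L)\le B\,j\,\Theta(M)$. \qed

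\medskip
We turn to the plane. Here we may assume that $C$ is the positive quadrant and that $\Gamma$ is generated by $g=\operatorname{diag}(e^{-s},e^s)$ with $s>0$.

\begin{theorem}\label{plane}
Let $N=2$. Every $\Gamma$-convex body $L$ satisfies
$$\cP(L)\le\sinh^2(s/2).$$
Equality holds if and only if $L$ is a polygon with one orbit of vertices.
\end{theorem}

The proof uses the classical description of centroaffine curves by Hill's equation. The inequality then corresponds to the first term of Lyapunov's expansion of the discriminant.

\medskip
\noindent{\bf Proof}

The convex curve $\partial L$ meets each ray of $C$ once, and none of its supporting lines passes through $0$. Parametrize it counterclockwise as $y(t)$, where $t$ is twice the area swept out by the radius vector. Then $y'$ has locally bounded variation, and
$$\det(y,y')=1,\qquad y(t+T)=gy(t),\qquad T=2\,|(C\setminus L)/\Gamma|.$$
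Differentiating the first identity gives $\det(y,dy')=0$. Hence $dy'=y\,dq$ for a $T$-periodic measure $q$. It is non-negative, because the curve bends away from the origin.

The functionals $\eta_t=\det(\,\cdot\,,y'(t))$ support $L$ at level $1$. With their jumps filled in by segments, they trace $\partial L^\circ$. The area they sweep out is $\frac12|\det(y',dy')|=\frac12dq$, and this holds at the jumps too. Thus
\begin{equation}\label{hill}
4\cP(L)=T\,q([0,T))=\int_{(-T,T)}(T-|t|)\,dq(t).
\end{equation}

Choose the origin of the parameter so that it is not an atom of $q$, and put $u(t)=\eta_0(y(t))$. Then $u\ge1$, $u(0)=1$, $u'(0)=0$ and $du'=u\,dq$. Since $g+g^{-1}$ is $2\cosh s$ times the identity, Taylor's formula gives
$$4\sinh^2(s/2)=u(T)+u(-T)-2=\int_{(-T,T)}(T-|t|)\,u(t)\,dq(t).$$
Comparison with (\ref{hill}) proves the inequality. Equality means that $u=1$ on the support of $q$ in $(-T,T)$.

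This is the case if $q$ consists of one atom per period, that is, if $L$ has one orbit of vertices. Otherwise, as $q\neq 0$, we may choose the origin so that the support of $q$ contains points $0<t_1<t_2<T$. Then
$$u(t_2)\ge1+\int_{(0,t_2)}(t_2-t)\,dq(t)>1,$$
and the inequality is strict. \qed

\section*{II. MAXIMIZERS WITH SEVERAL ORBITS}

We first treat the orthant, where the groups are abelian and the example is explicit.

\begin{theorem}\label{orthant}
Let $N\ge4$. There are a group $\Gamma$ of diagonal matrices dividing the positive orthant in $\R^N$ and a $\Gamma$-convex body $L'$ with two orbits of vertices such that $\cP(L')>\fM_1(M)$.
\end{theorem}

\noindent{\bf Proof}

Here $F(x)=-\sum\log x_i$. So $\Sigma=\{e^x:x\in H\}$, where $H=\{\sum x_i=0\}$ and the exponential is taken in each coordinate. The measure $\mu$ corresponds to a Haar measure on $H$. Give $H$ the norm $\|w\|^2=\frac1N\sum w_i^2$. Then $(e^x)^*(e^z)=K(z-x)$, where
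$$K(w)=\frac1N\sum e^{w_i}=1+\frac12\|w\|^2+O(\|w\|^3)\quad\text{as }w\to0.$$
By convexity, $K(w)\ge1+\kappa\min\{\|w\|^2,1\}$ for some $\kappa>0$.

Let $\Lambda$ be a lattice in $H$, and let $\Gamma$ consist of the matrices $\operatorname{diag}(e^{\varepsilon z})$, $z\in\Lambda$. Let $L$ be generated by the orbit of $(1,\dots,1)$. Every body with one orbit of vertices is a diagonal image of $L$. The dual cone and the dual group are again $C$ and $\Gamma$. Hence $\fM_1(M)=\cP(L)$.

Put
$$a(x)=\operatorname{dist}(x,\Lambda)^2,\qquad b(x)=\max_{c\in H}\big(a(c)-\|x-c\|^2\big).$$
As $\varepsilon\to0$ we have, uniformly in $x$,
\begin{align*}
\psi^*\big((e^{\varepsilon x})^*\big)&=\min_{z\in\Lambda}K(\varepsilon(z-x))=1+\tfrac12\varepsilon^2a(x)+O(\varepsilon^3),\\
\psi(e^{\varepsilon x})&=\min_{c\in H}\frac{K(\varepsilon(x-c))}{\psi^*((e^{\varepsilon c})^*)}=1-\tfrac12\varepsilon^2b(x)+O(\varepsilon^3).
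\end{align*}
Indeed, the lower bound for $K$ keeps the minimizing $z$ and $c$ at a bounded distance from $x$. Let $\Phi(\Lambda)$ be the mean value of $b-a$. Proposition \ref{basic} (i) gives
\begin{equation}\label{expansion}
\cP(L)=\mu(M)^2\Big(1+\frac N2\varepsilon^2\Phi(\Lambda)+O(\varepsilon^3)\Big).
\end{equation}
If $\Lambda'$ contains $\Lambda$ with index two, the body $L'$ built from $\Lambda'$ has two $\Gamma$-orbits of vertices. It satisfies (\ref{expansion}) with $\Phi(\Lambda')$ and the same $M$. So it suffices to find such a pair with $\Phi(\Lambda')>\Phi(\Lambda)$. Clearly $\Phi$ is additive under orthogonal sums of lattices, so we may assume $\dim H=3$.

Let $x=\sum\lambda_iz_i$ be a convex combination of the vertices of a Delaunay cell. For every $c$,
$$a(c)-\|x-c\|^2\le\sum\lambda_i\|z_i-c\|^2-\|x-c\|^2=\sum_{i<l}\lambda_i\lambda_l\|z_i-z_l\|^2.$$
Equality holds at the circumcenter of the cell, so the right side is $b(x)$. In particular $\Phi(h\Z)=h^2/6-h^2/12=h^2/12$.

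In orthonormal coordinates, let $\Lambda=\Z^3\cup\big(\Z^3+(\frac12,\frac12,\frac12)\big)$ be the body-centered cubic lattice (see [C-S]). Its Delaunay cells are tetrahedra with two edges of length $1$ and four of length $\sqrt3/2$. On a tetrahedron $\lambda_i\lambda_l$ has mean $1/20$, so $b$ has mean $1/4$.

The Voronoi cell has volume $1/2$. It is the octahedron $\sum|x_i|\le3/4$ with the six pyramids $\pm x_i>1/2$ removed. The integral of $\|x\|^2$ is $243/2560$ over the octahedron and $53/2560$ over the six pyramids together. So $a$ has mean $19/128$, and
$$\Phi(\Lambda)=\frac14-\frac{19}{128}=\frac{39}{384}.$$

Let $\Lambda'$ be spanned by the orthogonal vectors $(\frac12,\frac12,0)$, $(\frac12,-\frac12,0)$ and $(0,0,\frac12)$. It contains $\Lambda$ with index two, and
$$\Phi(\Lambda')=\frac1{12}\Big(\frac12+\frac12+\frac14\Big)=\frac{40}{384}.$$
This proves the theorem. \qed

\medskip
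A group is called \emph{large} if some subgroup of finite index maps onto a non-abelian free group. For such groups no fixed number of orbits comes within a constant factor of the maximum on all finite covers.

\begin{theorem}\label{main}
Let $\Gamma_0$ be a large group dividing a cone $C$. There are a constant $A$ and subgroups $\Gamma\subset\Gamma_0$ of arbitrarily large finite index $D$ such that $M=\Sigma/\Gamma$ satisfies
$$\fM_j(M)\le\frac{A\,j}{\sqrt D}\;\fM(M)\qquad\text{for all }j\ge1.$$
In particular, every maximizer needs at least $\sqrt D/A$ orbits of vertices and at least $\sqrt D/A$ orbits of facets.

If $C$ is a Lorentz cone, then $\sqrt D$ can be replaced by $D$.
\end{theorem}

\begin{remark}
(i) The theorem applies in every dimension $N\ge3$. The fundamental group $\pi$ of a closed orientable hyperbolic surface is large. It divides the three-dimensional Lorentz cone, and $\pi\times\Z^{N-3}$ divides the product of that cone with $N-3$ half-lines. Moreover, by Lubotzky [L] there are closed hyperbolic manifolds with large fundamental group in every dimension at least two. So the theorem applies to all Lorentz cones with $N\ge3$.

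(ii) For $j=1$ the order $D$ cannot be improved, whatever the cone. By Theorem \ref{order} there is $x\in M$ with
$$\fM(M)\le N^N\mu(M)\int_Me^{Nd(x,y)}d\mu(y).$$
The cogauge $\inf_\gamma(\gamma x)^*$ lies between $e^{d(x,\cdot)}/N$ and $e^{d(x,\cdot)}$, and $\int_Me^{-Nd(x,y)}d\mu(y)$ is bounded below uniformly over the covers of $\Sigma/\Gamma_0$. So (\ref{twosided}) gives $\fM(M)\le A'D\,\fM_1(M)$, with $A'$ independent of $\Gamma$.
\end{remark}

For the proof we construct covers shaped like trees with two large groups of leaves far from each other. A Lipschitz function can be small on all of one group and large on all of the other. A body with $j$ orbits can profit from only $j$ leaves on one side.

We need some notation. A free group of rank two contains one of rank three with finite index. So, after passing to a subgroup of finite index, we may assume that there is a surjection
$$\Gamma_0\longrightarrow W=\langle s_1,s_2,s_3\mid s_1^2=s_2^2=s_3^2=1\rangle.$$
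From now on all constants, including those in $O(\cdot)$, depend only on $C$, $\Gamma_0$, this surjection and a base point $o\in\Sigma$.

By a \emph{tree} we mean a finite or infinite tree whose edges have the colors $1,2,3$, adjacent edges having different colors. We write $[u,v]$ for the path from $u$ to $v$ and $|uv|$ for its length. Let $vs_i$ be the other end of the edge of color $i$ at $v$, and let $vs_i=v$ if there is no such edge. This defines a transitive right action of $W$, and hence of $\Gamma_0$, on the vertices. Put
$$\ell(\gamma)=d(o,\gamma o),\qquad\delta(u,v)=\min\{\ell(\gamma):\gamma\in\Gamma_0,\ u\gamma=v\}.$$
The sets $\{y\in\Sigma:d(o,y)\le R\}$ are compact, so the sublevel sets of $\ell$ are finite. Since $\ell$ is subadditive, $\delta$ satisfies the triangle inequality.

The next two lemmas will be proved after the theorem.

\begin{lemma}\label{metric}
There is a positive integer $B$ such that the following hold in every tree.

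(i) $|uv|/B-B\le\delta(u,v)\le B\,|uv|$.

(ii) If $w\in[u,v]$, then $\delta(u,w)+\delta(w,v)\le\delta(u,v)+B$.

(iii) $\delta(u,v)$ depends only on the colored $B$-neighborhood of $[u,v]$, with $u$ and $v$ marked.
\end{lemma}

\begin{lemma}\label{trees}
For arbitrarily large $k$ there are a finite tree with $D=O(k^2)$ vertices, a vertex $c$, a number $R$, and sets $P$, $Q$ of $k$ vertices each, with the following properties.

(i) For $p\in P$ and $q\in Q$ we have $c\in[p,q]$ and $\delta(p,c),\delta(c,q)\ge R-O(1)$.

(ii) For all vertices $v$ we have $\delta(v,c),\delta(c,v)\le R+O(1)$.

(iii) $\sum_v\big(e^{N\delta(v,c)}+e^{N\delta(c,v)}\big)=O(ke^{NR})$.

\noindent If $C$ is a Lorentz cone, one can take $D=O(k)$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main}}

Take a tree from Lemma \ref{trees}, and let $\Gamma$ be the stabilizer of $c$. Its index is $D\ge k$. Identify the vertex $c\gamma$ with the point $\Gamma\gamma o$ of $M$. The elements taking $c\gamma$ to $c\gamma'$ form the set $\gamma^{-1}\Gamma\gamma'$. Hence $\delta$ is the restriction of $d$ to the vertices.

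The translates of a relatively compact Borel fundamental domain of $\Gamma_0$ divide $M$ into $D$ cells, one for each vertex. Each cell has measure $\mu(\Sigma/\Gamma_0)$ and lies within distance $O(1)$ of its vertex, in both directions.

Since $\delta(u,v)\le\delta(u,c)+\delta(c,v)$, Lemma \ref{trees} (ii) and (iii) give
$$\Theta(M)=O(ke^{2NR}).$$
On the other hand, $f(y)=\min_{p\in P}d(p,y)$ is Lipschitz. It is $O(1)$ on the $k$ cells of $P$. By Lemma \ref{metric} (ii) and Lemma \ref{trees} (i), it is at least $2R-O(1)$ on the $k$ cells of $Q$. Therefore
$$k^2e^{2NR}=O(E(f)).$$
Theorem \ref{order} and Proposition \ref{few} now give $\fM_j(M)=O(j/k)\,\fM(M)$. As $D=O(k^2)$, and $D=O(k)$ for Lorentz cones, the theorem follows. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{metric}}

The upper bound in (i) follows by lifting $s_1,s_2,s_3$ to $\Gamma_0$.

Choose $r$ so that each point of $\Sigma$ is within distance $r$, in both directions, of a point of $\Gamma_0o$. Let $\gamma\in\Gamma_0$, and project the segment from $o$ to $\gamma o$ radially to $\Sigma$. By Proposition \ref{basic} (iii), this arc contains consecutive points $o=x_0,\dots,x_m=\gamma o$ with $m\le\ell(\gamma)+1$ and $d(x_{i-1},x_i)\le1$. Choose $\gamma_io$ within distance $r$ of $x_i$, with $\gamma_0=1$ and $\gamma_m=\gamma$. Then
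\begin{equation}\label{chain}
\ell(\gamma_{i-1}^{-1}\gamma_i)\le2r+1,\qquad\ell(\gamma_i)+\ell(\gamma_i^{-1}\gamma)\le\ell(\gamma)+2r.
\end{equation}
So the elements $\gamma_{i-1}^{-1}\gamma_i$ lie in a fixed finite set, and their images in $W$ are words of bounded length. Concatenating these we obtain a word of length $O(\ell(\gamma)+1)$ that does not depend on the tree. Read from a vertex $u$, it describes a walk to $u\gamma$, possibly with pauses. This proves the lower bound in (i).

Now let $\gamma$ realize $\delta(u,v)$. Every vertex $z$ of the walk is within $O(1)$ steps of some $u\gamma_i$. Hence (\ref{chain}) gives
\begin{equation}\label{walk}
\delta(u,z)+\delta(z,v)\le\delta(u,v)+O(1).
\end{equation}
The walk visits every vertex of $[u,v]$, so (ii) follows.

Let $z$ be on the walk, and let $w$ be the vertex of $[u,v]$ nearest to $z$. Then $w$ lies on both $[u,z]$ and $[z,v]$. By (ii), the left side of (\ref{walk}) is at least $\delta(u,v)+\delta(w,z)-O(1)$. Thus $|wz|=O(1)$ by (i). For $B$ large enough, the walk therefore stays in the $(B-1)$-neighborhood of $[u,v]$.

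Suppose that a path $[u',v']$ in another tree has an isomorphic $B$-neighborhood. The same word then leads from $u'$ to $v'$, so $\delta(u',v')\le\delta(u,v)$. Exchanging the two trees gives (iii). \qed

\medskip
\noindent{\bf Proof of Lemma \ref{trees}}

a) \emph{General cones.} Since $\delta$ need not be symmetric, we build the tree from two models that have reflections.

The first model is the line $\Z$ with edges colored alternately $3$ and $1$. The second is the infinite comb. Its spine is $\Z$, colored alternately $1$ and $2$, and each vertex of the spine carries an infinite tooth colored $3,1,3,1,\dots$. For $t\ge0$ let $\alpha(t)$ and $\beta(t)$ be the values of $\delta(0,t)$ in the line and in the comb.

The maps $i\mapsto i+2$ and $i\mapsto1-i$ define color-preserving automorphisms of both models, and these preserve $\delta$. Moving both points by one step changes $\delta$ by $O(1)$. Hence for all integers $i,l$, in either order,
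$$\delta(i,l)=\alpha(|i-l|)+O(1)\ \text{ in the line},\qquad
\delta(i,l)=\beta(|i-l|)+O(1)\ \text{ in the comb}.$$

Consider the finite comb with spine $\{1,\dots,2k\}$ whose $i$-th tooth has length $t_i>B$ and tip $p_i$. In this tree $\delta(u,v)=\alpha(|uv|)+O(1)$ if $u,v$ lie on the same tooth, base included. Likewise $\delta(u,v)=\beta(|uv|)+O(1)$ if both lie on the spine. Indeed, this is trivial for $|uv|\le2B+2$. Otherwise we move $u$ and $v$ towards each other by $B+1$ steps each and apply Lemma \ref{metric} (iii).

Let $c$ be the vertex $k$ of the spine. By Lemma \ref{metric} (ii), both $\delta(p_i,c)$ and $\delta(c,p_i)$ equal
$$\alpha(t_i)+\beta(|i-k|)+O(1).$$
Let $R=A_1k$ with a sufficiently large constant $A_1$. Let $t_i$ be the least non-negative integer with $\alpha(t_i)\ge R-\beta(|i-k|)$. By Lemma \ref{metric} (i), $t_i>B$ and $t_i=O(k)$, so $D=O(k^2)$. As $\alpha$ has bounded increments,
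$$\delta(p_i,c)=R+O(1),\qquad\delta(c,p_i)=R+O(1).$$
Thus (i) holds with $P=\{p_1,\dots,p_k\}$ and $Q=\{p_{k+1},\dots,p_{2k}\}$.

Every vertex $v$ lies on some path $[c,p_i]$. Lemma \ref{metric} (i) and (ii) then give
$$\max\{\delta(v,c),\delta(c,v)\}\le R-|vp_i|/B+O(1).$$
This proves (ii). Summing a geometric series along each of the $2k$ paths proves (iii).

\medskip
b) \emph{Lorentz cones.} Now $\delta$ is symmetric in every tree. Write $\delta_\infty$ for $\delta$ in the infinite tree in which all vertices have degree three. Fix an edge $cc'$ of that tree and a large number $R$.

Let $T^+$ be the union of the paths $[c,v]$, where $v$ lies on the side of $c$ and $\delta_\infty(c,v)\le R$. Let $T^-$ be its image under the color-preserving automorphism that exchanges $c$ and $c'$. Let $T$ consist of $T^+$, $T^-$ and the edge $cc'$. By Lemma \ref{metric} (i), $T$ is finite and its number of vertices $D$ tends to infinity with $R$. By Lemma \ref{metric} (ii), $\delta_\infty(c,v)\le R+O(1)$ on $T$.

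Let $P\subset T^+$ and $Q\subset T^-$ consist of the vertices of degree less than three in $T$. These sets have the same size $k$. The degrees in $T$ add up to $2D-2$, so $2k\ge D/2$. Each vertex of $P\cup Q$ has a neighbor outside $T$, so its $\delta_\infty$-distance from $c$ is at least $R-O(1)$. The same holds for all vertices within $B$ steps of $P\cup Q$.

By Lemma \ref{metric} (i) and (ii), such vertices can occur on a path $[c,v]$ in $T$ only among the last $O(1)$ vertices. We remove this final piece and apply Lemma \ref{metric} (iii) to the rest. It follows that, in $T$,
$$\delta(c,v)=\delta_\infty(c,v)+O(1)\qquad\text{for all }v.$$
This gives (i) and (ii). Finally, (iii) follows from (ii) because $D\le4k$. \qed

\end{document}
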